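\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ul}{\underline}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\graph}{\operatorname{graph}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title[Fibered Dehn twists via suspension]{The exact triangle for
fibered Dehn twists via Lagrangian suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

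\begin{abstract}
We give a short proof of the Wehrheim--Woodward exact triangle for
fibered Dehn twists, with integer coefficients. We suspend the singular
Hamiltonian flow that defines the twist, using the cosine of the time
as parameter. The result closes up to a smooth Lagrangian with three
ends, one for each term of the triangle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The exact triangle of Seidel \cite{Se03} compares the Floer cohomology
of two Lagrangians before and after one of them is twisted along a
Lagrangian sphere. Wehrheim and Woodward \cite{WW16} extended it to
twists along coisotropic sphere bundles, which arise as monodromies of
Morse--Bott degenerations. In this paper we derive their theorem from
one explicit Lagrangian submanifold.

We keep the hypotheses of \cite{WW16}. Ambient symplectic manifolds are
compact, have empty or convex boundary, and satisfy
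$[\omega]=\lambda c_1$ for a fixed $\lambda\ge0$. Each carries an
$N$-fold Maslov cover, $N$ even, and a background class in
$H^2(\,\cdot\,;\Z_2)$. A {\em brane structure} on a Lagrangian is a
grading, the orientation it induces, and a relative spin structure. A
closed brane in the interior is {\em admissible} if every disk on it has
area $\lambda/2$ times its Maslov index, its minimal Maslov number is at
least three, and its fundamental group has torsion image in that of the
ambient space. An {\em admissible generalized brane} in $M$ is a
sequence of admissible correspondences leading from a point to $M$. We
write $\#$ for concatenation, and $HF$ for quilted Floer cohomology
\cite{WW10} with integer coefficients.

Let $M$ be connected. A closed coisotropic $C\subset M$ of codimension
$c$ is {\em spherically fibered} if its null foliation is an
$S^c$-bundle $C\to B$ with structure group $SO(c+1)$. It gives
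correspondences $C\subset B^-\times M$ and $C^t\subset M^-\times B$, and
a fibered Dehn twist $\tau_C$, recalled in Section \ref{sec:susp}.

\begin{theorem}\label{main}
{\rm (Exact triangle, \cite[Theorem 1.3]{WW16})}
Let $C\subset M$ be spherically fibered of codimension $c\ge2$ over a
base $B$ of real dimension $2n$. Suppose that the correspondence $C$ has
an admissible brane structure. For any admissible generalized branes
$\ul L^0,\ul L^1$ in $M$ there is a long exact sequence of
$\Z_N$-graded abelian groups
\begin{multline*}
\cdots\to HF(\ul L^0,\ul L^1\#C^t\#C)[n]\to HF(\ul L^0,\ul L^1)\\
\to HF(\ul L^0,\ul L^1\#\graph\tau_C)
\to HF(\ul L^0,\ul L^1\#C^t\#C)[n+1]\to\cdots .
\end{multline*}
\end{theorem}

In \cite{WW16} the first group is written
$HF(\ldots,L^0,C^t,C,L^1,\ldots)[\dim(B)]$; the dimension is to be read
as the complex one. The graph carries the brane structure that agrees
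with that of the diagonal away from the twist. For ordinary Lagrangians
the third group is $HF(L^0,\tau_CL^1)$.

The original proof constructs a Lefschetz--Bott fibration, proves a
vanishing theorem for its holomorphic sections, and estimates the
energies of quilts as the support of the twist shrinks. The closest
earlier work to ours is the simpler proof of Mak and Wu \cite{MW}, with
$\Z_2$ coefficients. They develop Lagrangian surgery along clean
intersections and identify the graph of the inverse twist with a surgery
of the diagonal and
\[
\tC:=C\times_BC\subset M^-\times M .
\]
They then cut a cobordism out of a surgery in one dimension higher, and
apply the theory of Biran and Cornea \cite{BC13,BC14}. For spheres,
related cobordisms were obtained from Lefschetz fibrations by
Abouzaid--Smith \cite{AS} and Biran--Cornea \cite{BC15}.

Our proof rests on the following observation. As in \cite{Se03}, the
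twist is the time $\pi$ map of the flow $\phi_\theta$ of a function
$H\ge0$. This function is smooth except along $C$, where it vanishes
like the distance to $C$. Form the usual Lagrangian suspension
\cite[\S3.1]{Po} of the flow, but with $\cos\theta$ as the time
parameter:
\begin{equation}\label{idea}
\Bigl\{\Bigl(x,\ \phi_\theta(x),\
\frac{H(x)}{\sin\theta}+i\cos\theta\Bigr)\ \Big|\
x\notin C,\ 0<\theta<\pi\Bigr\}\subset M^-\times M\times\C .
\end{equation}
The change of parameter resolves the singularity. The closure of
\eqref{idea} is smooth, and its boundary, which lies over the imaginary
axis, is a copy of $\tC$. Far to the right it has two sheets, which
approach the diagonal and the graph of $\tau_C$. A vertical test line on
the left therefore sees the first term of the triangle, and one on the
right sees the other two.

The idea of using a cobordism with these three ends is that of Mak and
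Wu. The argument with test lines is that of Biran and Cornea, and we
prove it in the form needed. The new ingredient is \eqref{idea}, which
replaces all of the surgery: there is no handle to attach, nothing to
cut, and no surgery to be identified with a twist. The formula also
makes gradings and signs easy to follow, so that we obtain the theorem
over $\Z$. No holomorphic curve has to be found or counted.

We use no result of \cite{WW16}. Beyond the construction and invariance
of Floer cohomology we quote only Theorem \ref{quilt}, on inserting a
diagonal and on geometric composition, which does not involve twists.
Composition serves to rewrite $(C^t,C)$ as $\tC$. The original proof
avoids this step, while a cobordism proof needs it in order to reach the
quilted statement. We do not compare our maps with those constructed in
\cite{WW16}.

The paper is organized as follows. Section \ref{sec:susp} constructs the
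suspension, Section \ref{sec:brane} makes it a monotone brane, and
Section \ref{sec:triangle} proves Theorem \ref{main}.

\section{Fibered Dehn twists and their suspensions}\label{sec:susp}

In this section we construct a version of \eqref{idea} with cylindrical
ends. We write $X=M^-\times M$ and $\Delta\subset X$ for the diagonal.
The plane has coordinate $z$ and its standard area form. Hamiltonian
vector fields are defined by $\omega(\cdot,X_F)=dF$.

\subsection{Fibered Dehn twists}

Write $C$ as the unit sphere bundle of an oriented Euclidean vector
bundle $W\to B$, and choose a metric connection $\nabla$. The
coisotropic neighborhood theorem identifies a neighborhood of $C$ with
\[
U=\{(q,p)\in W\oplus W\mid |q|=1,\ q\cdot p=0,\ |p|<\epsilon\},
\qquad \omega=\omega_B+d(p\cdot\nabla q).
\]
Away from $C$ write $p=re$ with $r=|p|$. The rotation
\begin{equation}\label{rot}
(q,e,r)\mapsto
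(q\cos\theta+e\sin\theta,\ e\cos\theta-q\sin\theta,\ r)
\end{equation}
preserves the one-form $p\cdot\nabla q$, which takes the value $r$ on
the generating vector field. Hence \eqref{rot} is the Hamiltonian flow
of $r$.

\begin{definition} {\rm (Fibered Dehn twists)}
Let $h$ be a smooth nondecreasing function with $h(r)=r$ for
$r\le\delta$, where $\delta>0$ is small, and $h(r)=m$ for
$r\ge\epsilon/2$. Set $H=h(r)$ on $U$ and $H=m$ elsewhere. Let
$\phi_\theta$ be the flow of $H$ on $M\setminus C$. The map $\phi_\pi$
equals $(q,p)\mapsto(-q,-p)$ near $C$, so it extends to a
symplectomorphism $\tau$ of $M$, the {\em model twist}. A {\em fibered
Dehn twist} is a symplectomorphism Hamiltonian isotopic to a model
twist.
\end{definition}

The other profiles allowed in \cite{Se03,WW16} differ from $h$ by an
even function of $r$. Such a function is smooth on $M$, so they give the
same notion. By Hamiltonian invariance we may assume that $\tau_C=\tau$.

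\subsection{The suspension}

Let $\Phi_\theta\subset X$ be the closure of the graph of $\phi_\theta$.
By \eqref{rot}, the points added are the pairs $(q,q')\in\tC$ with
$q\cdot q'=\cos\theta$. Choose a smooth function $g(\sigma,w)$ on
$\R\times[-1,1]$ with the following properties, where subscripts denote
derivatives:
\begin{itemize}
\item[(G1)] $g=0$ for $\sigma\le0$;
\item[(G2)] $g_{w\sigma}\ge0$, with strict inequality for $0<\sigma<1$;
\item[(G3)] for $\sigma\ge1$ we have $g_w\ge2m$, and
$(g_w,g_\sigma)=(2m,\pm1)$ if $\pm w\ge\frac12$.
\end{itemize}
For example, take $g=a(\sigma)w+\beta(\sigma)\chi(w)$ with
$a,\beta,\chi$ nondecreasing. Here $a=\beta=0$ on $(-\infty,0]$, $a'>0$
on $(0,1)$, $a=2m$ and $\beta'=1$ on $[1,\infty)$, and $\chi(w)=\pm1$
for $\pm w\ge\frac12$.

\begin{definition} {\rm (Suspension of the twist)}
Let $V\subset X\times\C$ be the set of points
$(x,y,\sigma+ig_\sigma(\sigma,\cos\theta))$ such that $\sigma\in\R$,
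$\theta\in[0,\pi]$, and
\begin{equation}\label{V}
(x,y)\in\Phi_\theta,\qquad H(x)=g_w(\sigma,\cos\theta)\sin\theta .
\end{equation}
\end{definition}

The function $g=\sigma w$, $\sigma\ge0$, would give the closure of
\eqref{idea}. Conditions (G1) and (G3) merely straighten its ends.

\begin{proposition}\label{smooth} {\rm (The suspension is smooth)}
$V$ is a properly embedded Lagrangian submanifold, and
\begin{align*}
V\cap\{\Re z\le0\}&=\tC\times(-\infty,0],\\
V\cap\{\Re z\ge1\}&=K_+\times(i+[1,\infty))\ \sqcup\
K_-\times(-i+[1,\infty)).
\end{align*}
Here $K_+=\graph\psi$ and $K_-=\graph(\tau\psi^{-1})$, where $\psi$ is
the time one flow of a smooth function that is constant outside $U$.
\end{proposition}

\begin{proof}
The solutions $(x,y,\theta,\sigma)$ of \eqref{V} with $\sigma$ in a
compact interval form a compact set. So they map properly onto $V$.

\step{Step 1: The ends.}
For $\sigma\le0$, equation \eqref{V} says that $x\in C$ and leaves
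$\theta$ free. This gives the left end. For $\sigma\ge1$ it forces
$\sin\theta\le\frac12$, so by (G3) it becomes $H(x)=2m\sin\theta$. The
solutions are $\theta=\theta_0$, with $\Im z=1$, and
$\theta=\pi-\theta_0$, with $\Im z=-1$, where
\[
\theta_0=\arcsin(H(x)/2m).
\]
A primitive $k$ of $t\mapsto\arcsin(t/2m)$ is even and analytic, and
$H^2$ is smooth. Hence $k(H)$ is smooth on $M$. Its time one flow is
$\psi(x)=\phi_{\theta_0}(x)$, which gives the two right ends.

\step{Step 2: Away from $C$.}
Let $V'=V\cap\{H(x)>0\}$. Here $\sigma>0$ and $0<\theta<\pi$. Equation
\eqref{V} cuts out a smooth hypersurface in the space of triples
$(x,\theta,\sigma)$, because its right side has nonzero
$\sigma$-derivative when $\sigma<1$ and nonzero $\theta$-derivative when
$\sigma\ge1$. On this hypersurface $\theta$ is a smooth function of
$(x,z)$. For $\sigma<1$ this follows from $g_{\sigma w}>0$, and for
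$\sigma\ge1$ from Step 1. So the hypersurface embeds with image $V'$,
and it has dimension $\dim M+1$.

The map $(x,\theta)\mapsto(x,\phi_\theta(x))$ pulls the symplectic form
of $X$ back to $dH\wedge d\theta$. Put
$G(\sigma,\theta)=g(\sigma,\cos\theta)$, so that \eqref{V} reads
$H=-G_\theta$. The symplectic form restricts on $V'$ to
\[
-dG_\theta\wedge d\theta+d\sigma\wedge dG_\sigma=0 .
\]

\step{Step 3: Near $C$.}
Let $V''=V\cap\{H(x)<\delta\}$. Write $x=(q,p)$ and $y=(q',p')$. Here
$H=r$, and \eqref{rot} gives $w:=q\cdot q'=\cos\theta$ and
\[
q'-wq=e\sin\theta,\qquad wq'-q=(e\cos\theta-q\sin\theta)\sin\theta .
\]
Therefore $V''$ is given by
\begin{equation}\label{chart}
p=g_w(\sigma,w)\,(q'-wq),\quad p'=g_w(\sigma,w)\,(wq'-q),\quad
z=\sigma+ig_\sigma(\sigma,w).
\end{equation}
This remains true at $r=0$, where both sides of the first two equations
vanish. The right sides are smooth in $(q,q',\sigma)$. So $V''$ is a
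smooth graph over the open set
\[
\Omega=\bigl\{(q,q',\sigma)\in\tC\times\R\ \big|\
g_w(\sigma,w)\sqrt{1-w^2}<\delta\bigr\}.
\]
It is Lagrangian where $\sigma<0$ by Step 1, and where $\sigma>0$ and
$w\ne\pm1$ by Step 2. These points are dense, so all of $V''$ is
Lagrangian.
\end{proof}

\begin{remark}\label{arc} {\rm (Shape away from $C$)}
Fix $x\notin C$. By (G2) and (G3), equation \eqref{V} has exactly one
solution $\sigma\in(0,1)$ when $\theta_0<\theta<\pi-\theta_0$, and none
for other $\theta$. The fiber of $V'\to M\setminus C$ over $x$ thus
consists of the two rays of Step 1, joined by an arc parametrized by
$\theta$. Rescaling this parameter gives a homeomorphism
$V'\cong(M\setminus C)\times\R$. Over $M\setminus U$ the flow is trivial
and $H$ is constant. There $V$ is the product of the diagonal with an
embedded curve $\eta\subset\C$, which comes in along the upper ray and
leaves along the lower one.
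\end{remark}

\section{Brane structure on the suspension}\label{sec:brane}

In this section we show that $V$ is monotone, and that it has a brane
structure inducing the required ones on its ends. This is where we use
$c\ge2$.

\subsection{Quilted Floer cohomology}

The differential for a pair $(L_0,L_1)$ counts strips $u(s,t)$ with
$u(s,j)\in L_j$. We take the input at $s=+\infty$ and the output at
$s=-\infty$. (The opposite convention interchanges the two arguments of
$HF$.) For a brane $K\subset X$, the quilted group is the Floer
cohomology of a pair \cite[\S4.3]{WW10},
\[
\cH(K):=HF(\ul L^0,\ul L^1\#K)=HF(A,K\times A').
\]
This pair lies in $Y=X\times M'$, where $M'$ is the product, with
alternating signs, of the other manifolds occurring in the two
sequences. The branes $A\subset Y$ and $A'\subset M'$ are products of
the terms of $\ul L^0$ and $\ul L^1$, taken alternately. For ordinary
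Lagrangians, $M'$ is a point and $A=L^1\times L^0$. If $b$ is the
background class of $M$, then that of $X$ is $(b+w_2(M),b)$. The classes
along $\ul L^1$ are shifted by $w_2$ to match, as in \cite{WWor}.

\begin{theorem}\label{quilt}
{\rm (Wehrheim--Woodward \cite[Theorem 5.4.1]{WW10}, \cite{WW12}, with
signs from \cite{WWor})} There are isomorphisms of graded abelian groups
as follows.
\begin{enumerate}
\item {\rm (Inserting a diagonal)} With the canonical brane structure on
$\Delta$, we have $HF(\ul L^0,\ul L^1)\cong\cH(\Delta)$.
\item {\rm (Geometric composition)} Let $L\subset M^-\times B$ and
$L'\subset B^-\times M$ be admissible branes. Suppose that the fiber
product $L\times_BL'$ is transverse and injects into $X$. Then its image
$L\circ L'$ has an induced brane structure, and
$HF(\ul L^0,\ul L^1\#L\#L')\cong\cH(L\circ L')$.
\end{enumerate}
\end{theorem}

Since $C\to B$ is a submersion, part (b) applies to $C^t\circ C=\tC$. We
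give $\tC$ the induced brane structure. Let $\Delta_C=\tC\cap\Delta$, a
copy of $C$.

\begin{remark}\label{conv} {\rm (The structures on $\Delta$ and $\tC$)}
\begin{enumerate}
\item {\rm (Gradings)} We describe gradings by phases $\alpha$, with
$\det^2=e^{2\pi i\alpha}$, as in \cite{Se00}. Phases add under products
and change sign under transposition. Two transverse lines in $\C$ meet
in degree $\lceil\alpha_1-\alpha_0\rceil$. The shift $K[j]$ lowers the
phase by $j$, so that $\cH(K[j])=\cH(K)[j]$. At a point of $\Delta$ the
Maslov covers of the two factors cancel, and phases lie in $\R/N\Z$.

The canonical grading of the diagonal of $\C^d$ has phase $-d/2$
\cite[\S3]{WW10}, and it is a unit for composition. Thus $\Delta$ has
phase $-(n+c)/2$. A tangent space of the correspondence $C$ is the
product of the diagonal of $TB$ with a Lagrangian subspace of $\C^c$.
Composing the graded diagonal of $TB$ with its transpose gives phase
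$n/2$, and the phases of the two copies of the other factor cancel.
Hence $\tC[n]$ has phase $-n/2$ along $\Delta_C$.

\item {\rm (Relative spin structures)} Represent the background classes
by oriented bundles $R_M,R_B$ on the $3$-skeleta, of rank at least three
\cite{FOOO}. The structure on $C$ is then a spin structure on
$TC\oplus R_M\oplus R_B$. The structure on $\Delta$ comes from the
canonical spin structure on the double of an oriented bundle. The one on
$\tC$ comes from two copies of the structure on $C$, through
$T\tC\oplus TB\cong TC\oplus TC$. All we need is that these
constructions commute with isomorphisms of the bundles involved.
\end{enumerate}
\end{remark}

\subsection{Monotonicity}

Let $E=K_+\times(i+(1,\infty))$ be the upper end of $V$.

\begin{lemma}\label{homotopy} {\rm (Homotopy type)}
The inclusion $E\cup V''\subset V$ is a homotopy equivalence. The pair
$(V'',E\cap V'')$ is homotopy equivalent to $(\tC,\Delta_C)$. Every loop
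in $V$ is freely homotopic to a loop in $E$.
\end{lemma}

\begin{proof}
By Remark \ref{arc}, $E\cap V'$ is a bundle of half-lines in the bundle
of lines $V'\to M\setminus C$. So the inclusions $E\cap V'\subset V'$
and $E\cap V'\cap V''\subset V'\cap V''$ are homotopy equivalences.
Gluing on $V''$ gives the first claim.

By (G1) and (G2), moving $\sigma$ linearly to $-1$ retracts
$V''\cong\Omega$ onto $\tC$. The set $E\cap V''$ is the product of a
tubular neighborhood of $C$ and a ray. It retracts onto the points
$(q,q,2)\in\Omega$, which the first retraction carries to $\Delta_C$.
This is the second claim.

Finally, $\Delta_C$ is a section of the $S^c$-bundle $\tC\to C$, and
$S^c$ is simply connected. So every path in $V''$ with ends in
$E\cap V''$ can be moved into $E\cap V''$, keeping its ends fixed. The
last claim follows by subdividing the loop.
\end{proof}

\begin{corollary}\label{monotone} {\rm (Monotonicity)}
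Every disk with boundary on $V$ has area $\lambda/2$ times its Maslov
index, and the minimal Maslov number of $V$ is at least three. The same
holds for the ends $\tC$ and $K_\pm$.
\end{corollary}

\begin{proof}
Attaching an annulus in $V$ changes neither area nor index. By Lemma
\ref{homotopy} we may therefore assume that the boundary lies in $E$.
The component in $\C$ then contributes nothing. The components $u_1,u_2$
in $M$ satisfy $\psi u_1=u_2$ on the boundary, so $\psi u_1$ and $u_2$
form a sphere $S$ in $M$. The disk has area $\omega(S)=\lambda c_1(S)$
and index $2c_1(S)$. This index also occurs for a disk on the
correspondence $C$, namely a constant disk with $S$ attached. So it is a
multiple of the minimal Maslov number of $C$. A disk on an end is a disk
on $V$ with constant $z$.
\end{proof}

\subsection{Gradings and relative spin structures}

Since $c\ge2$, restriction from $M$ to $M\setminus U$ is injective on
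$H^0$ and on $H^1(\,\cdot\,;\Z_2)$. So the graph of a symplectomorphism
supported in $U$ has, up to isomorphism, at most one brane structure
that agrees with that of $\Delta$ outside $U$. Call this structure {\em
standard}. It is preserved by Hamiltonian isotopies supported in $U$.

\begin{proposition}\label{brane} {\rm (Brane structure)}
The graphs $K_\pm$ have standard brane structures. There is a brane
structure on $V$ for which the three ends are the products of
\[
\tC[n],\qquad K_+,\qquad K_-[-1]
\]
with horizontal rays of phase zero.
\end{proposition}

\begin{proof}
Transport the structure of $\Delta$ to $K_+$ along the flow of $k(H)$.
This gives a structure on $E$. Extend the structure of $\tC[n]$ from the
left end over $V''$. By Lemma \ref{homotopy}, these two extend to $V$
provided that they agree on $E\cap V''$. It suffices to compare them
along $\Delta_C$.

\step{Step 1: The comparison is linear.}
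At $q\in C$ we have $T_qM=TB\oplus q^\perp\oplus q^\perp$, where the
last two summands are the variations of $q$ and $p$. Differentiating
\eqref{chart} at $(q,q,\sigma)$ shows that $TV$ is the sum of a
non-vertical line in $\C$ and
\[
\Lambda_\kappa=\Delta_{TB}\oplus
\bigl\{\bigl((\xi,\kappa(\xi'-\xi)),(\xi',\kappa(\xi'-\xi))\bigr)
\ \big|\ \xi,\xi'\in q^\perp\bigr\},\qquad \kappa=g_w(\sigma,1).
\]
As $\sigma$ goes from $-1$ to $2$, the line starts and ends horizontal,
and $\kappa$ rises from $0$ to $2m$. The isotopy from $K_+$ back to
$\Delta$ continues this path to $\kappa=\infty$, because
$k(H)=r^2/4m+O(r^4)$ up to a constant. So we must compare the structures
on $\Lambda_0=T\tC$ and $\Lambda_\infty=T\Delta$ along the path
$\Lambda_\kappa$.

\step{Step 2: The gradings agree.}
Use the complex coordinates $p-iq$ on $M^-$ and $p+iq$ on $M$. Each of
the $c$ directions in $q^\perp$ contributes to $\Lambda_\kappa$ the
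plane spanned by $(-i,i)$ and $(2\kappa+i,2\kappa+i)$. The determinant
of these vectors is $2-4i\kappa$, whose argument falls by $\pi/2$. Thus
the phase falls by $c/2$ along the path. It goes from $-n/2$ to
$-(n+c)/2$, as required by Remark \ref{conv}(a).

\step{Step 3: The relative spin structures agree.}
They differ by a class in $H^1(C;\Z_2)$, which we evaluate on a loop.
Over the loop, trivialize the Hermitian bundle $TB$ and the oriented
bundles $q^\perp$, $R_M$, $R_B$. We may assume that the given spin
structure on $TC\oplus R_M\oplus R_B$ is then the product one. If it is
not, change the trivialization of $R_B$ by a non-contractible loop of
rotations. Now all the data, including the path $\Lambda_\kappa$, are
pulled back from a point. By Remark \ref{conv}(b), so are both
structures. They are therefore isomorphic over the loop.

\step{Step 4: The lower end.}
Over $M\setminus U$ we have $V=\Delta\times\eta$, and the structure just
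constructed is the product one. The embedded curve $\eta$ turns
counterclockwise through $\pi$ between its upper and lower rays, so its
phase rises by one. Hence the lower end is $K_-[-1]$ times a ray of
phase zero, for a structure on $K_-$ that agrees with that of $\Delta$
outside $U$.
\end{proof}

\section{The exact triangle}\label{sec:triangle}

In this section we compute a single Floer group in $Y\times\C$ in two
ways.

\subsection{Floer cohomology of the suspension}

Choose $T$ with $|\Im z|<T$ on $V$. Define two curves
\[
\gamma_\pm=\{f_\pm(\nu)+i\nu\mid\nu\in\R\}.
\]
Here $f_-=-1$, while $f_+=2$ on $[-T,T]$, and $f_+-f_-$ has compact
support and integral zero. Grade them so that their vertical parts have
phase $\frac12$. A primitive of $f_+-f_-$, cut off for large $|\Re z|$,
generates a compactly supported Hamiltonian isotopy between them. The
curve $\gamma_-$ meets the projection of $V$ only at $-1$, and
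$\gamma_+$ meets it only at $2\pm i$. Each of these crossings has degree
zero.

\begin{definition} {\rm (Floer data)}
Choose a Hamiltonian on $Y$, supported in the interior, and almost
complex structures $J^Y_t$ that are regular for the three pairs
$(A,K\times A')$, $K\in\{\tC,K_+,K_-\}$. On $Y\times\C$ use the same
Hamiltonian, and structures $J_t$ that equal $J_t^Y\oplus i$ except over
the rectangle
\[
Q=\{0<\Re z<1,\ |\Im z|<T\}.
\]
We require $J_0$ and $J_1$ to be products of structures on the
individual factors. Near $\partial Y$ we require $J_t$ to be a fixed
product of convex structures and $i$, with opposite structures on the
factors $M^-$ and $M$ of $X$.
\end{definition}

The component $z$ of a Floer strip is then holomorphic wherever it lies
outside $\overline Q$. We control it by the following form of the
maximum principle.

\begin{lemma}\label{max} {\rm (Maximum principle)}
Let $z:\R\times[0,1]\to\C$ be smooth, with limits at both ends. Let
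$\ell:\C\to\R$ be linear, with $\ell\le R$ at these limits. Suppose that
on the set $\{\ell(z)>R\}$ the map $z$ is holomorphic, and its boundary
values lie on curves transverse to the level sets of $\ell$. Then
$\ell(z)\le R$ everywhere.
\end{lemma}

\begin{proof}
Otherwise $\ell(z)$ attains a maximum greater than $R$. At a maximum on
the boundary, the tangential derivative of $\ell(z)$ vanishes. By
transversality so does that of $z$, and then $dz=0$. The Hopf lemma and
the strong maximum principle now show that the set of maxima is open. It
is also closed, which contradicts the bound at the ends.
\end{proof}

\begin{lemma}\label{defined} {\rm (Invariance)}
The groups $HF(A\times\gamma_\pm,V\times A')$ are defined over $\Z$ and
are isomorphic.
\end{lemma}

\begin{proof}
We check the three conditions needed for the construction of monotone
Floer cohomology and its continuation maps \cite{Oh}, with orientations
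as in \cite{FOOO,WWor}. We allow $Q$ to be enlarged, and Hamiltonians on
$\C$ supported in $Q$ to be added. This covers the isotopy from
$\gamma_-$ to $\gamma_+$.

\step{Step 1: Strips stay in a compact set.}
Outside a large square, the boundary conditions project to horizontal
rays on the left and right, and to vertical rays at the top and bottom.
Lemma \ref{max} for $\pm\Re$ and $\pm\Im$ confines $z$ to the square.
Convexity keeps the other components away from $\partial Y$. Indeed, the
only boundary condition that reaches $\partial Y$ is $V$. Near
$\partial M$ it says that the two components in $M$ agree. They then
join by reflection to a single holomorphic map, to which the interior
maximum principle applies.

\step{Step 2: The index determines the energy.}
Two strips with the same limits form an annulus with boundary on
$A\times\gamma_\pm$ and $V\times A'$. By admissibility its first
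boundary loop has finite order in $\pi_1(Y\times\C)$. So a finite cover
of the annulus can be capped by a disk on $A\times\gamma_\pm$, giving a
disk on $V\times A'$. Both disks have area $\lambda/2$ times their
index, by admissibility and Corollary \ref{monotone}. The same then
holds for the annulus.

\step{Step 3: Bubbles do not interfere.}
Since $J_0$ and $J_1$ are products, a non-constant disk bubble has a
non-constant component on $V$ or on a term of $\ul L^0$ or $\ul L^1$.
Its index is therefore at least three. Sphere bubbles are excluded as
usual by monotonicity and a generic choice of $J_t$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{confine} {\rm (Direction of strips)}
Let $u=(v,z)$ be a Floer strip for $(A\times\gamma_\pm,V\times A')$. If
$z$ is not constant, then the curve is $\gamma_+$, the input lies over
$2+i$, and the output lies over $2-i$.
\end{lemma}

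\begin{proof}
Consider $\gamma_+$, which is transverse to all horizontal lines. Lemma
\ref{max} gives $|\Im z|\le T$, so $\Re z=2$ along $t=0$. The same lemma
now gives $\Re z\le2$ everywhere. Hence along $t=0$ the Cauchy--Riemann
equation yields
\[
\partial_s\Im z=-\partial_t\Re z\ge0 .
\]
If the two limits of $z$ differ, this proves the claim. If they agree,
then $z$ is constant along $t=0$. Its value lies outside $\overline Q$,
so unique continuation shows that $z$ is constant everywhere.

For $\gamma_-$ we find in the same way that $\Re z\ge-1$, with equality
along $t=0$. So $\Im z$ is again monotone along $t=0$. Both limits equal
$-1$, and $z$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A strip with constant $z$ is the same as a strip $v$ for
$(A,K\times A')$, where $K$ is the end of $V$ over $z$. Its linearized
operator is the direct sum of that of $v$ and the operator
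$\overline\partial$ on $\C$ with two constant transverse lines as
boundary conditions. The second summand is invertible, so the strip is
regular. By Proposition \ref{brane} the brane structures are products
there. So these strips form the Floer complex of $\tC[n]$, $K_+$ or
$K_-[-1]$, including its grading and signs.

Any other strip has a boundary arc on $V$ that runs from one right end
to the other. It therefore passes over $Q$. A generic choice of $J_t$
over $Q$ makes all such strips regular \cite{FHS}.

Lemma \ref{confine} now gives an identification of complexes
\[
CF(A\times\gamma_-,V\times A')=CF(A,\tC\times A')[n].
\]
For $\gamma_+$ it shows that the generators over $2-i$ span a
subcomplex, and gives a short exact sequence
\[
0\to CF(A,K_-\times A')[-1]\to CF(A\times\gamma_+,V\times A')
\to CF(A,K_+\times A')\to0 .
\]
By Lemma \ref{defined}, the middle term has cohomology $\cH(\tC)[n]$.
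The associated long exact sequence is
\[
\cdots\to\cH(\tC)[n]\to\cH(K_+)\to\cH(K_-)\to\cH(\tC)[n+1]\to\cdots .
\]
The flow of $k(H)$ gives Hamiltonian isotopies of branes from $K_+$ to
$\Delta$ and from $K_-$ to $\graph\tau$. Finally, Theorem \ref{quilt}
identifies $\cH(\Delta)$ with $HF(\ul L^0,\ul L^1)$, and $\cH(\tC)$ with
$HF(\ul L^0,\ul L^1\#C^t\#C)$.
\end{proof}

\end{document}
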